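\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Minimal disorder needed for freezing and aging in geometrically frustrated magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rigorous bounds are obtained on the disorder that a geometrically frustrated antiferromagnet needs in order to freeze. The lattices considered are the pyrochlore, the bi-kagome and the kagome lattices. Vacancies are arbitrary, and the exchange constants take arbitrary values in an interval of width $W$. For Ising spins we find an explicit temperature $T_*$, which tends to $4W/\ln2$ (half of this on the kagome lattice) when the mean exchange becomes large. Above $T_*$ there is no spin glass order, and the thermoremanent magnetisation cannot follow the scaling law of spin glasses at long times. Above $2T_*$ all memory of the thermal history is lost, in any magnetic field. On the pyrochlore lattice the constant $4/\ln 2$ is optimal: suitably arranged bonds do produce freezing up to that temperature. The absence of freezing above a multiple of $W$ extends to classical Heisenberg spins with a strong easy axis. In all these models, frustration and vacancies alone never freeze the spins. Isotropic spins are not covered.
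\end{abstract}

\maketitle

Several frustrated antiferromagnets freeze like spin glasses although they are almost free of disorder. Ladieu \textit{et al.} \cite{Ladieu} found aging, rejuvenation and memory in Y$_2$Mo$_2$O$_7$ (YMO), in SrCr$_{8.6}$Ga$_{3.4}$O$_{19}$ (SCGO) and, with a weaker sensitivity to temperature, in a kagome jarosite. The disorder in their samples was at most a few percent. Such measurements cannot tell whether this residue is incidental or essential. Simulations and mean-field theories later indicated a freezing temperature $T_g$ proportional to the spread of the exchange constants \cite{Chalker,Syzranov}. The rigorous results concern Ising spins with \textit{equal} couplings, whose dynamics is known to mix rapidly on these lattices at all temperatures \cite{Line}. Jerrum \cite{Jerrum} recently observed that, on lattices of corner-sharing units, some variation of the couplings can be tolerated but a large one cannot. The question is then where the limit lies. To our knowledge, no bound of the form $T_g\le{\rm const}\times{\rm spread}$ has been proved at strong exchange. We prove one here, with the best possible constant, together with its consequences for aging and memory.

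We consider the three networks of Ref.~\cite{Ladieu}. The first is the pyrochlore lattice, made of tetrahedra. The second is the bi-kagome layer of SCGO, made of tetrahedra and triangles. The third is the kagome lattice, made of triangles. The $N$ spins occupy an arbitrary finite set of sites, so any pattern of vacancies is allowed. The occupied sites of a tetrahedron or triangle form a `simplex' $\alpha$. Each spin belongs to two simplices and each bond to one. We write $d_{ij}$ for the distance counted in bonds, $\beta=1/T$, and $C$ for absolute constants that may change from line to line. We start with Ising spins,
\begin{equation}
H=\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j,\qquad 0<J_-\le J_{ij}\le J_+ ,
\label{H}
\end{equation}
and set $W=J_+-J_-$. Nothing else is assumed about the $J_{ij}$.

The central condition is
\begin{equation}
e^{4\beta J_-}\ \ge\ \cosh(4\beta J_+).
\label{crit}
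\end{equation}
The logarithm of the ratio of the two sides is concave in $\beta$ and vanishes at $\beta=0$. Hence (\ref{crit}) holds on a range $T\ge T_*$, with $T_*=0$ if $W=0$. Rewriting it as $e^{4\beta W}(1+e^{-8\beta J_+})\le2$ gives
\begin{equation}
\lim_{W/J_+\to0}\frac{T_*}{W}=\frac4{\ln2},\qquad T_*\le6W\ \ {\rm if}\ \ W\le \frac{J_+}3 .
\label{Tstar}
\end{equation}
On the kagome lattice we replace $4$ by $2$ in (\ref{crit}), which halves $T_*$. Throughout, $\epsilon=e^{-8\beta J_+}$. We first exclude static freezing.

\medskip
\noindent\textbf{Result 1.} \textit{For $T\ge T_*$,}
\begin{equation}
|\langle\sigma_i\sigma_j\rangle|\le2(1-\epsilon)^{d_{ij}} .
\label{decay}
\end{equation}
\textit{If some spins are held fixed in arbitrary directions, all at distance at least $d$ from $i$, then $|\langle\sigma_i\rangle|\le2(1-\epsilon)^d$. The spin glass susceptibility $N^{-1}\sum_{ij}\langle\sigma_i\sigma_j\rangle^2$ is therefore bounded, and the Edwards--Anderson parameter vanishes in every Gibbs state.}
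\medskip

The proof uses a decomposition into strings. For equal couplings it underlies the loop algorithms of Refs.~\cite{Evertz,Otsuka}, and pairings of this kind also appear in the analysis of the six-vertex model \cite{Cai}. What has to be shown is that its weights remain nonnegative under (\ref{crit}).

Put $x_{ij}=e^{2\beta J_{ij}}\in[x,X]$, with $x=e^{2\beta J_-}$ and $X=e^{2\beta J_+}$. Up to a constant, the Boltzmann weight of a simplex is the product $f_\alpha(\sigma)$ of the $x_{ij}$ over its antiparallel pairs, so $1\le f_\alpha\le1/\epsilon$. A `pairing' $\pi$ is a possibly empty set of disjoint pairs in $\alpha$. Let $1_\pi(\sigma)=1$ if all these pairs are antiparallel, and $0$ otherwise. We claim that, for $T\ge T_*$,
\begin{equation}
f_\alpha=\sum_\pi w_\alpha(\pi)\,1_\pi,\qquad w_\alpha\ge0,\quad w_\alpha(\emptyset)=1 .
\label{dec}
\end{equation}

This is clear for one or two spins. For three spins, solving (\ref{dec}) gives
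\begin{align*}
2w_{12}&=x_{12}(x_{13}+x_{23})-x_{13}x_{23}-1\\
&\ge x^2-1-(x_{13}-x)(x_{23}-x)\\
&\ge2xX-X^2-1 .
\end{align*}
The last expression is nonnegative when
\begin{equation}
x\ge\cosh(2\beta J_+).
\label{tri}
\end{equation}
This is the kagome condition. It follows from (\ref{crit}), since $\cosh^2z\le\cosh2z$.

For four spins, let $G_i$ be the value of $f_\alpha$ when spin $i$ is opposite to the other three. Label the three complete pairings by $k=1,2,3$, with $\{12,34\}$ as the first. Let $v_k$ be the weight of pairing $k$, and $\omega_k$ the sum of the weights $w_{ij}$ of its two pairs taken singly. Let $A_k$ be the value of $f_\alpha$ in the state of zero total spin in which both pairs of $k$ are parallel. Then (\ref{dec}) reads
\[
G_i=1+\sum_{j\ne i}w_{ij},\qquad A_k=1+\sum_{l\ne k}(\omega_l+v_l).
\]
These equations are equivalent to
\begin{align*}
\omega_1+v_1&=u_1:=(A_2+A_3-A_1-1)/2,\\
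w_{12}-w_{34}&=d_1:=(G_1+G_2-G_3-G_4)/2,\\
\textstyle\sum_k\omega_k&=s:=({\textstyle\sum_i}G_i-4)/2,
\end{align*}
together with the analogous equations for $k=2,3$. We need $|d_k|\le\omega_k\le u_k$. Such $\omega_k$ exist as soon as (i) $|d_k|\le u_k$, (ii) $\sum|d_k|\le s$, and (iii) $s\le\sum u_k$.

(i) The numbers $u_1+d_1$ and $u_1-d_1$ are positive multiples of $-\langle\sigma_1\sigma_2\rangle$ and $-\langle\sigma_3\sigma_4\rangle$ in the isolated tetrahedron. So we must show that every pair is antiferromagnetically correlated. Put $a=\beta(J_{13}+J_{23})$ and $b=\beta(J_{14}+J_{24})$. Sum over $\sigma_3,\sigma_4$, and bound by $1$ from below the hyperbolic cosines that arise for $\sigma_1=-\sigma_2$. We find $\langle\sigma_1\sigma_2\rangle\le0$ if
\[
\cosh(a+b)+x_{34}\cosh(a-b)\le x(1+x_{34}).
\]
By (\ref{tri}), $\cosh(a-b)\le x$, so the worst case is $x_{34}=x$. The left side is convex in $(a,b)$, so only the corners of the square $[2\beta J_-,2\beta J_+]^2$ need checking. At $a=b=2\beta J_+$ the inequality is exactly (\ref{crit}). At $a=b=2\beta J_-$ the left side is smaller. It is also no larger at the mixed corners, because
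\begin{align*}
&\cosh4\beta J_+-\cosh2\beta(J_++J_-)\\
&\quad=2\sinh\beta(3J_++J_-)\,\sinh\beta W\\
&\quad\ge2x\sinh^2\beta W=x(\cosh2\beta W-1).
\end{align*}

(ii) The eight sums $\pm d_1\pm d_2\pm d_3$ are the numbers $\pm(4G_i-\sum_jG_j)/2$. Thus (ii) means $G_i\ge1$, which is clear, and $G_1+2\le G_2+G_3+G_4$ with its permutations. Since $G_j\ge x^2x_{1j}$, it suffices that
\[
x^2(x_{12}+x_{13}+x_{14})-x_{12}x_{13}x_{14}-2\ge0 .
\]
The left side is affine in each $x_{1j}$, so we again check the corners. If at most one $x_{1j}$ equals $X$, it is $2x^3-2\ge0$. If two do, it is $x(2xX-X^2)+x^3-2\ge0$ by (\ref{tri}). If all three do, we use (\ref{crit}) in the form $2x^2\ge X^2+X^{-2}$. This bounds it from below by $(X^3+3/X)/2-2\ge0$.

(iii) Expanding in $y_{ij}=x_{ij}-1$ gives
\[
2\Big(\sum u_k-s\Big)=2\Sigma_{\rm match}+\Sigma_{\rm path}+\Sigma_{\rm cycle}-\Sigma_{\rm star}.
\]
Here the $\Sigma$'s are sums of products of the $y_{ij}$ over the 3 complete pairings, the 12 three-bond paths, the 3 four-bond cycles and the 4 three-bond stars of the tetrahedron. Put $Y=X-1$. From (\ref{crit}), $x^2-1\ge Y^2(X+1)^2/2X^2$, so
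\[
x-1\ge\frac{Y^2(X+1)}{2X^2}\ge\frac23\,\frac{Y^2}{1+2Y}.
\]
The ratio $yy'/(1+y+y')$ increases with $y$ and $y'$. Therefore
\[
y_{12}y_{13}y_{14}\le\tfrac32\,y_{12}y_{34}(1+y_{13}+y_{14}).
\]
Average this over the three bonds of the star, and sum over the four stars. The result is $\Sigma_{\rm star}\le2\Sigma_{\rm match}+\Sigma_{\rm path}$, which proves (iii) and hence (\ref{dec}).

We can now extend the Gibbs measure to
\begin{equation}
P(\sigma,\pi)\propto\prod_\alpha w_\alpha(\pi_\alpha)1_{\pi_\alpha}(\sigma).
\label{joint}
\end{equation}
Each spin lies in at most two pairs. The pairs therefore link the spins into `strings', which are open paths or closed loops and never branch. Given $\pi$, reversing a string leaves $P$ unchanged. Given $\sigma$, the $\pi_\alpha$ are independent, and each is empty with probability $1/f_\alpha\ge\epsilon$.

Follow the string of $i$ in one direction, revealing $\pi_\alpha$ on entering $\alpha$. The walk stops at the first empty simplex, if not before. It thus crosses $n$ distinct simplices with probability at most $(1-\epsilon)^n$. To reach distance $d$ it must cross at least $d$ of them. There are two directions, and $\sigma_i$ averages to zero unless its string contains $j$ or a fixed spin. This proves Result 1.

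We turn next to the thermoremanent magnetisation (TRM). Each spin $j$ flips at the heat-bath rate $c_j=(1+e^{\beta\Delta_jH})^{-1}$, where $\Delta_jH$ is the energy change. Time is measured in units of the attempt time. Let $m_i(t)$ be the mean value of $\sigma_i$ at time $t$.

\medskip
\noindent\textbf{Result 2.} \textit{For $T\ge T_*$, in zero field and from any initial distribution,}
\begin{equation}
\int_0^\infty\frac1N\sum_i m_i(t)^2\,dt\le\tau_1,
\label{noaging}
\end{equation}
\textit{where $\tau_1=5120\,(\ln2+6\beta J_+)\,e^{36\beta J_+}$.}
\medskip

The initial distribution may come from any history of fields and temperatures. The TRM per spin therefore obeys $\int_0^\infty M(t,t_w)^2dt\le\tau_1$ for every waiting time $t_w$ and every $N$. By conditioning on $\sigma(t_w)$, so does the two-time spin autocorrelation. The fits of Ref.~\cite{Ladieu} have two positive terms. One is a stationary power law with exponent at most $0.1$, which is not square integrable. The other is a function of $t/t_w^\mu$ for $t\ll t_w$, with $\mu\simeq0.9$, and it contributes at least a constant times $t_w^\mu$ to the integral. \textit{Above $T_*$, neither term can persist at long times.}

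To prove (\ref{noaging}), write the distribution at time $t$ as $\rho=\phi^2$ times the Gibbs measure. Brackets denote averages under (\ref{joint}), and $\nabla_j$ is the change under reversal of spin $j$. We have $c_j\ge e^{-12\beta J_+}/2$ and $\nabla_j\rho\,\nabla_j\ln\rho\ge4(\nabla_j\phi)^2$. Hence
\begin{align*}
-\frac d{dt}\langle\rho\ln\rho\rangle&=\frac12\sum_j\langle c_j\nabla_j\rho\,\nabla_j\ln\rho\rangle\\
&\ge e^{-12\beta J_+}\sum_j\langle(\nabla_j\phi)^2\rangle .
\end{align*}
Since $0\le\langle\rho\ln\rho\rangle\le N(\ln2+6\beta J_+)$, it suffices to show that
\begin{equation}
\sum_im_i^2\le5120\,\epsilon^{-3}\sum_j\langle(\nabla_j\phi)^2\rangle .
\label{key}
\end{equation}

Choose a simplex $\alpha$ containing $i$. Let $I=f_\alpha$ if $\pi_\alpha=\emptyset$, and $I=0$ otherwise. Given $\sigma$, the mean of $I$ is $1$, so $m_i=\langle I\sigma_i\phi^2\rangle$. When $\pi_\alpha=\emptyset$, all the spins of $\alpha$ are ends of open strings. Reversing these strings, of which there are at most four, preserves $P$ and $I$ and changes the sign of $\sigma_i$. Let $\tilde\phi$ be the value of $\phi$ after this reversal. Then $m_i=\frac12\langle I\sigma_i(\phi^2-\tilde\phi^2)\rangle$ and $\langle I\phi^2\rangle=\langle I\tilde\phi^2\rangle=1$. The Cauchy--Schwarz inequality gives
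\[
m_i^2\le\langle I(\phi-\tilde\phi)^2\rangle .
\]
Reverse the strings one at a time, at the cost of a factor 4, and use $I\le1/\epsilon$. In the sum over $i$, each simplex is chosen at most four times, and each open string has two ends. Therefore
\[
\sum_im_i^2\le\frac{32}\epsilon\,Q,\qquad Q=\Big\langle\sum_{\gamma\ {\rm open}}[\phi(\sigma)-\phi(\sigma^\gamma)]^2\Big\rangle,
\]
where $\sigma^\gamma$ is $\sigma$ with the string $\gamma$ reversed.

We bound $Q$ by the method of canonical paths \cite{JS}. Reverse $\gamma$ one spin at a time, starting from one end. The square in $Q$ is at most the number of spins $|\gamma|$ times the sum of the squared increments. Consider the step at which spin $j$ flips, and let $\sigma'$ be the state just before it. Let $\alpha$ be the simplex of $j$ on the side from which we came. Let $\pi'$ be $\pi$ with $\pi_\alpha$ replaced by $\emptyset$. The only pair that $\sigma'$ can violate lies in $\alpha$, so
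\[
P(\sigma,\pi)=w_\alpha(\pi_\alpha)\,P(\sigma',\pi').
\]
The data $(\sigma',\pi',j,\alpha,\pi_\alpha)$ determine $\pi$, $\gamma$ and $\sigma$. There are at most ten choices of $\pi_\alpha$, each of weight at most $1/\epsilon$.

Moreover, $|\gamma|$ is at most the number of spins in the strings of $\pi'$ that end in $\alpha$. A walk of $k$ steps crosses at least $\lceil k/2\rceil$ distinct simplices. Given $\sigma'$ and $\pi'_\alpha=\emptyset$, the mean of this number of spins is thus at most
\[
4\Big[1+\sum_{k\ge1}(1-\epsilon)^{\lceil k/2\rceil}\Big]\le8/\epsilon .
\]
With two choices of $\alpha$ for each $j$, we obtain $Q\le160\,\epsilon^{-2}\sum_j\langle(\nabla_j\phi)^2\rangle$. This proves (\ref{key}) and Result 2.

Memory dips require a further argument. They are imprinted in zero field, in correlations that are even under spin reversal, and Result 2 does not control these.

\medskip
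\noindent\textbf{Result 3.} \textit{Let $T\ge2T_*$, and add arbitrary static fields $|h_i|\le h$ to $H$. There are constants $B$ and $\tau_2$, depending only on $\beta J_+$ and $\beta h$, with the following property. From any initial state, the total variation distance to equilibrium at time $t$ is at most $B\sqrt N e^{-t/\tau_2}$.}
\medskip

Total variation distances cannot grow under a common protocol. After a stay much longer than $\tau_2\ln N$ at such a temperature, \textit{no later measurement can distinguish two different histories}.

For the proof, hold any set of spins fixed and take two independent copies $\sigma,\sigma'$ of the system \cite{Percus}. Let $\Lambda'$ be the set of sites where they differ. Then
\[
\langle\sigma_i\sigma_j\rangle-\langle\sigma_i\rangle\langle\sigma_j\rangle=2\langle\sigma_i\sigma_j\,1_{i,j\in\Lambda'}\rangle .
\]
Condition on $\Lambda'$ and on the spins outside it. In the sum of the two energies, the fields acting on $\Lambda'$ cancel, and so do the bonds leaving $\Lambda'$. The bonds inside $\Lambda'$ are doubled. The spins of $\Lambda'$ thus follow the zero-field model (\ref{H}) at temperature $T/2$, with all other sites vacant. Result 1 allows any vacancies, so the covariance is at most $4(1-\epsilon^2)^{d_{ij}}$ in absolute value.

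We now use the theorem of Chen, Liu and Vigoda, in its form for site-dependent interactions \cite{CLV}. It concerns a spin system on a graph of bounded degree and makes two assumptions, both for every choice of fixed spins. First, each free spin takes each value with probability at least $b>0$. Second, the influence matrix, with entries
\[
P(\sigma_j=s'|\sigma_i=s)-P(\sigma_j=s')\qquad(i\ne j),
\]
has largest eigenvalue at most $\eta$. The conclusion is that the relative entropy decays exponentially under the heat-bath dynamics, at a rate depending only on $b$, $\eta$ and the degree.

Here $b=(1+e^{12\beta J_++2\beta h})^{-1}$. The absolute row sums of the influence matrix are at most $(2/b)\sum_j(1-\epsilon^2)^{d_{ij}}$, which is bounded independently of $N$. The initial relative entropy is at most $N(\ln2+6\beta J_++2\beta h)$. Pinsker's inequality then gives Result 3. For $J_-\to\infty$ at fixed $W$, the condition $T\ge2T_*$ matches the one under which Ref.~\cite{Cai} proves polynomial mixing of a loop algorithm for the six-vertex model.

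It remains to see whether $T_*$ is a real threshold. Take the undiluted pyrochlore lattice and an `ice' state $\sigma^*$, with two spins up and two down in every tetrahedron. Set $J_{ij}=J_-$ if $\sigma^*_i=\sigma^*_j$, and $J_{ij}=J_+$ otherwise. One example is the `layered' state, which alternates in sign from one (001) plane to the next. When violations of the ice rule are forbidden, this example is the KDP model, whose transition lies at $4W/\ln2$ \cite{KDP}. At finite $J_-$ violations have a positive density, and we must show that the order survives them. Define
\[
p=\frac{e^{4\beta W}-2}{e^{4\beta W}+2},\qquad\delta=\frac8{x-1}.
\]

\medskip
\noindent\textbf{Result 4.} \textit{Let $T<4W/\ln2$, so that $p>0$, and fix the spins to $\sigma^*$ outside a box of any size. There is an absolute constant $c>0$ such that $\sigma^*_i\langle\sigma_i\rangle\ge1/2$ for all $i$ in either of two cases: (a) $\sigma^*$ is any ice state and $1-p+\delta\le c$; (b) $\sigma^*$ is the layered state and $\delta\le cp^3$.}
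\medskip

By (a), the spins can be frozen into any ice pattern, however irregular, up to a temperature of order $W\le J_-$. In (b), $\delta\to0$ when $J_-/W\to\infty$ at fixed $T/W$. Combined with Result 1, this shows that \textit{the highest freezing temperature attainable with couplings in $[J_-,J_+]$ is $(4/\ln2+o(1))W$ as $W/J_-\to0$.}

For the proof, use the variables $\sigma_i\sigma^*_i$. Label each tetrahedron so that $\sigma^*=(+,+,-,-)$. Its weight $f_\alpha$ is a sum over partitions of the four spins, each partition requiring $\sigma_i\sigma_i^*$ to be constant on its blocks. The partitions and their weights are as follows:
\begin{itemize}
\item the `junction' $\{1234\}$, with $u=X^4-2x^2X^2+1$;
\item the two `through' pairings $\{13,24\}$ and $\{14,23\}$, each with $v=xX^2(x-1)$;
\item five `defects', namely the single pairs $13$, $14$, $23$, $24$, each with $w=(xX^2-1)/2$, and the partition into single spins, with weight $1$.
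\end{itemize}
Indeed, the four values of $f_\alpha$ are $1$, $xX^2=1+2w$, $x^2X^2=1+2w+v$ and $X^4=1+4w+2v+u$. Note that $u>0$ precisely when (\ref{crit}) fails.

The blocks connect the spins into clusters. Tetrahedra lying wholly outside the box are counted as junctions. Summing over the spins gives a factor 2 for each cluster that contains no fixed spin. As in the usual random-cluster representation \cite{ES}, $\sigma^*_i\langle\sigma_i\rangle$ is then the probability that the cluster of $i$ contains a fixed spin.

Regard each junction as one of the two through pairings, chosen at random, carrying a mark. The `skeleton' is the configuration with the marks erased. Changing one tetrahedron changes the number of clusters by at most 3, and adding a mark lowers it by at most 1. This gives two bounds.
\begin{itemize}
\item Given all the other tetrahedra, a tetrahedron is a defect with probability at most $8(1+4w)/2v\le\delta$.
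\item Given the skeleton and all the other marks, a through pairing is marked with probability at least $u/(u+4v)\ge p$.
\end{itemize}

Suppose that the cluster of $i$ contains no fixed spin. Fill its holes to obtain a finite set $A$. This set is a union of clusters, and both it and its complement are connected. Let $\Gamma$ be the set of tetrahedra that meet both $A$ and its complement. None of them is a junction. When the cycles of a graph are generated by cycles of bounded length, its minimal cutsets are connected by steps of bounded length \cite{Timar}. Here triangles and hexagons generate all cycles. So $\Gamma$ is connected by steps of length at most an absolute constant $K$. Since it surrounds $i$, it lies within distance $K|\Gamma|$ of $i$, after enlarging $K$ if necessary. There are at most $C^n$ such sets with $n$ elements. The probability of our event is therefore at most $\sum_{n\ge1}C^n(1-p+\delta)^n$, which proves (a).

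In case (b), $p$ may be small, and a better count is needed. Each tetrahedron has two lower and two upper spins, and a through pairing joins each lower spin to an upper one. The tetrahedron just below a lowest spin of $A$ must therefore be a defect. Let $\alpha_1,\dots,\alpha_m$ be the defects in $\Gamma$, with $m\ge1$. Record them in a list, together with the subsets $A\cap\alpha_k$.

This list and the skeleton determine $A$. Start below all the listed defects, where $A$ is empty, and work upwards. At a listed defect, the list says which spins belong to $A$. At any other defect, all four spins are on the same side. At the remaining tetrahedra, each upper spin is on the same side as its lower partner.

Order the list along a tour of a spanning tree of $\Gamma$, and let $\alpha_0$ be a fixed tetrahedron containing $i$. Then $\ell=\sum_{k=1}^m|\alpha_k-\alpha_{k-1}|\le3K|\Gamma|$. Hence $\Gamma$ contains at least $\ell/3K-m$ through pairings, all unmarked. Given the list, their positions depend only on the skeleton. A given list thus occurs with probability at most $\delta^m(1-p/2)^{\ell/3K-m}$. There are at most 16 subsets for each defect, so the sum over all lists is at most
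\[
\sum_{m\ge1}\Big[32\,\delta\sum_\alpha(1-p/2)^{|\alpha-\alpha_0|/3K}\Big]^m\le\sum_{m\ge1}\Big(\frac{C\delta}{p^3}\Big)^m .
\]
This is at most $1/2$ for small $c$, which proves (b).

Finally, the absence of freezing does not depend on the spins being discrete. Consider classical unit vectors on any of the three lattices, with arbitrary vacancies and
\[
H=\sum_{\langle ij\rangle}J_{ij}\,{\bm S}_i\cdot{\bm S}_j-D\sum_i(S_i^z)^2 .
\]

\medskip
\noindent\textbf{Result 5.} \textit{There is an absolute constant $C_0$ such that, if $D\ge C_0J_+$ and $T\ge C_0W$, all spin components satisfy}
\[
|\langle S_i^aS_j^b\rangle|\le Ce^{-d_{ij}/\xi},\qquad\xi=Ce^{8\beta J_+}.
\]
\textit{For $W=0$ this holds at every $T>0$.}
\medskip

If $\beta J_+$ is below a small absolute constant $c_0$, this follows from Dobrushin's high-temperature condition, which holds whatever the value of $D$ \cite{Follmer}. Otherwise, taking $C_0$ large, we have $x\ge e^{c_0}$ and $\beta D\ge\max(1,24\beta J_+)$.

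Write ${\bm S}_i=\sigma_i{\bm n}_i$, with ${\bm n}_i$ in the upper hemisphere. Let $\mathbb E$ denote the average over independent ${\bm n}_i$ weighted by $e^{\beta D(n_i^z)^2}$. The variable $s_i=1-n_i^z$ then has a density on $[0,1]$ proportional to $e^{-\beta Ds(2-s)}$. This function lies between $e^{-2\beta Ds}$ and $e^{-\beta Ds}$, which gives
\begin{equation}
\mathbb E\,e^{12\beta J_+s_i}\le1+60J_+/D .
\label{mom}
\end{equation}
The exchange weight of a simplex is proportional to $f_\alpha g_\alpha$. Here $f_\alpha$ is the Ising weight with all couplings equal to $J_-$, and $g_\alpha(\sigma,{\bm n})$ is even in $\sigma$. Since $1-{\bm n}_i\cdot{\bm n}_j\le2(s_i+s_j)$,
\[
|\ln g_\alpha|\le U_\alpha:=6\beta W+6\beta J_+\sum_{i\in\alpha}s_i .
\]

For equal couplings, the weights in (\ref{dec}) can be taken to be $(x^3-1)/3$ for a single pair in a tetrahedron and $(x-1)^2(3x^2+2x+1)/6$ for two pairs. They are $(x^2-1)/2$ for three spins and $x-1$ for two. As $x\ge e^{c_0}$, they are at least a constant times $x^3$, $x^4$, $x^2$ and $x$ respectively.

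Any even function $f_\alpha g$ with $|g|\le1$ can be expanded linearly in the $1_\pi$, with coefficients of at most these same orders. For a tetrahedron, the coefficient of $\emptyset$ is the value on the uniform state. Let $b_i$ be the value on the state with spin $i$ reversed, minus this coefficient. The single pairs then receive $(b_i+b_j)/2-\sum_kb_k/6$. The three remaining equations fix the coefficients of the complete pairings. For three spins the pairs receive $(b_i+b_j-b_k)/2$, and the case of two spins is immediate.

Applying this expansion to $g_\alpha-1$ gives
\[
f_\alpha g_\alpha=\sum_\pi w_\alpha(\pi)[1+r_\alpha(\pi,{\bm n})]\,1_\pi,
\]
with $|r_\alpha|\le C(e^{U_\alpha}-1)$. By (\ref{mom}),
\[
\mathbb E\,r_\alpha^2\le C\big[e^{12\beta W}(1+60J_+/D)^4-1\big]\le\kappa^2,
\]
where $\kappa=1/1536$, provided $C_0$ is large enough.

The factors $1+r_\alpha$ may be negative, but their product has a positive mean. Fix the pairings, and put $R_{\cal A}=\mathbb E\prod_{\alpha\in\cal A}(1+r_\alpha)$ for any set $\cal A$ of simplices. We show, by the standard induction for polymer expansions \cite{KP}, that $R_{\cal A}>0$ and
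\begin{equation}
|R_{{\cal A}\cup\alpha}/R_{\cal A}-1|\le1/2\qquad(\alpha\notin{\cal A}).
\label{ratio}
\end{equation}
Expanding the product gives
\[
R_{{\cal A}\cup\alpha}=R_{\cal A}+\sum_{\cal Y}\Big(\mathbb E\prod_{\alpha'\in\cal Y}r_{\alpha'}\Big)R_{{\cal A}\setminus\bar{\cal Y}} .
\]
The sum runs over connected sets ${\cal Y}\subset{\cal A}\cup\alpha$ containing $\alpha$, and $\bar{\cal Y}$ is $\cal Y$ together with its neighbours. Each ${\bm n}_i$ enters at most two factors. The generalised H\"older inequality \cite{Finner} therefore bounds the mean of the product by the product of the $L^2$ norms, which is at most $\kappa^{|{\cal Y}|}$. By induction, $R_{{\cal A}\setminus\bar{\cal Y}}\le2^{5|{\cal Y}|}R_{\cal A}$. There are at most $16^n$ sets $\cal Y$ of size $n$, and $\sum_{n\ge1}(512\kappa)^n=1/2$. This proves (\ref{ratio}).

Let $R(\pi)$ be the mean of the product over all simplices. Let $R_{ij}(\pi)$ be the same mean with $n_i^an_j^b$ inserted. Expand $R_{ij}$ in the same way, taking for $\cal Y$ the union of the components that involve ${\bm n}_i$ or ${\bm n}_j$. At most four simplices contain $i$ or $j$, so
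\[
|R_{ij}|/R\le16\sum_{n\ge0}(n+1)^4(512\kappa)^n\le C .
\]
Now multiply the measure (\ref{joint}) by $R(\pi)$ and normalise it. In this new probability measure, $\langle S_i^aS_j^b\rangle$ is the mean of $\sigma_i\sigma_jR_{ij}/R$. Given $\pi$, the strings can still be reversed freely. By (\ref{ratio}), changing one pairing changes $R$ by at most a factor 3. Given $\sigma$ and all the other pairings, a simplex is therefore empty with probability at least $\epsilon/3$. Following the string of $i$ as before gives $|\langle S_i^aS_j^b\rangle|\le C(1-\epsilon/3)^{d_{ij}}$, which proves Result 5.

We conclude that, for uniaxial spins, the influences of frustration and of disorder can be separated exactly. Frustration removes the exchange scale from the bound on the freezing temperature. Vacancies cannot produce freezing at any concentration. What is needed is a spread of the couplings comparable to $T_g$, which may be a very small fraction of the exchange.

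As an illustration, take Ising models with the ratios $|\theta|/T_g\simeq10$, $140$ and $60$ quoted in Ref.~\cite{Ladieu} for YMO, SCGO and the jarosite. The Curie--Weiss temperature is $|\theta|=z\bar J$, where $\bar J$ is the mean coupling and the mean coordination is $z=6$, $36/7$ and $4$. By (\ref{Tstar}), freezing requires $W/\bar J$ to be at least about $10\%$, $0.6\%$ and $2\%$ respectively. On this scale, a disorder of a few percent is not negligible.

These figures are only indicative for the real compounds, whose spins are much closer to isotropic than our proofs allow. Three other limits should be kept in mind. The frozen states of Result 4 use correlated bonds, and for independent random bonds we prove only the upper bound on $T_g$. The times $\tau_1$ and $\tau_2$ do not depend on the size of the sample but can be very long, so we exclude aging at long times and not a long activated transient. Lastly, the lower bound on $W$ says nothing about the weak temperature selectivity of the jarosite below $T_g$, which remains to be explained.

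\begin{thebibliography}{99}

\bibitem{Ladieu} F. Ladieu, F. Bert, V. Dupuis, E. Vincent, J. Hammann, J. Phys.: Condens. Matter {\bf 16}, S735 (2004).

\bibitem{Chalker} T.E. Saunders, J.T. Chalker, Phys. Rev. Lett. {\bf 98}, 157201 (2007); A. Andreanov, J.T. Chalker, T.E. Saunders, D. Sherrington, Phys. Rev. B {\bf 81}, 014406 (2010).

\bibitem{Syzranov} S.V. Syzranov, A.P. Ramirez, arXiv:2105.08070.

\bibitem{Line} M. Dyer, M. Heinrich, M. Jerrum, H. M\"uller, Combin. Probab. Comput. {\bf 30}, 905 (2021); Z. Chen, K. Liu, E. Vigoda, \textit{Spectral independence via stability with applications to Holant-type problems}, Proc. FOCS (2021). For the zeros of the partition function, see F. Bencs, P. Csikv\'ari, G. Regts, Electron. J. Combin. {\bf 28}(4) (2021).

\bibitem{Jerrum} M. Jerrum, arXiv:2602.14915.

\bibitem{Evertz} H.G. Evertz, G. Lana, M. Marcu, Phys. Rev. Lett. {\bf 70}, 875 (1993).

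\bibitem{Otsuka} H. Otsuka, Phys. Rev. B {\bf 90}, 220406(R) (2014).

\bibitem{Cai} J.-Y. Cai, T. Liu, P. Lu, arXiv:1712.05880.

\bibitem{JS} M. Jerrum, A. Sinclair, SIAM J. Comput. {\bf 18}, 1149 (1989).

\bibitem{Percus} The use of two copies goes back to J.L. Lebowitz, Commun. Math. Phys. {\bf 35}, 87 (1974), and J.K. Percus, \textit{ibid.} {\bf 40}, 283 (1975).

\bibitem{CLV} Z. Chen, K. Liu, E. Vigoda, arXiv:2011.02075; A. Blanca, P. Caputo, Z. Chen, D. Parisi, D. \v{S}tefankovi\v{c}, E. Vigoda, \textit{On mixing of Markov chains: coupling, spectral independence, and entropy factorization}, Electron. J. Probab. {\bf 27} (2022).

\bibitem{KDP} J.C. Slater, J. Chem. Phys. {\bf 9}, 16 (1941); J.F. Nagle, Commun. Math. Phys. {\bf 13}, 62 (1969); L.D.C. Jaubert, J.T. Chalker, P.C.W. Holdsworth, R. Moessner, Phys. Rev. Lett. {\bf 105}, 087201 (2010).

\bibitem{ES} R.G. Edwards, A.D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).

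\bibitem{Timar} E. Babson, I. Benjamini, Proc. Amer. Math. Soc. {\bf 127}, 593 (1999); \'A. Tim\'ar, Combin. Probab. Comput. {\bf 16}, 159 (2007).

\bibitem{Follmer} H. F\"ollmer, J. Funct. Anal. {\bf 46}, 387 (1982).

\bibitem{KP} R. Koteck\'y, D. Preiss, Commun. Math. Phys. {\bf 103}, 491 (1986).

\bibitem{Finner} H. Finner, Ann. Probab. {\bf 20}, 1893 (1992).

\end{thebibliography}
\end{document}
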